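# Cameron–Liebler line classes are trivial in dimension nine and above, unless q is an odd square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Cameron–Liebler line class in PG(N,q) is trivial when N ≥ 9 and q is not an odd square. For every q we prove the same when N ≥ C(log q)⁶, with C an absolute constant. The best previous dimension threshold was of tower type in q. The results extend to Boolean degree one functions on all Grassmann graphs.

## 1. Introduction

Let 2 ≤ k ≤ n−2, and let J_q(n,k) be the set of k-dimensional subspaces of $\mathbb F_q^n$. A function $f:J_q(n,k)\to\{0,1\}$ has *degree one* if
$$f(S)=\sum_{P\subseteq S}w(P)$$
for some real function w on the points (1-dimensional subspaces). For k = 2 and n = N+1, these functions are the indicators of the *Cameron–Liebler line classes* of PG(N,q).

For a point P and a hyperplane H, let $x_P(S)$ and $x_H(S)$ indicate that P ⊆ S and S ⊆ H, respectively. The *trivial* examples are $0$, $x_P$, $x_H$, the sums $x_P+x_H$ with P ⊄ H, and the complements of these.

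Cameron and Liebler [2] conjectured that every line class is trivial. This is false for N = 3 [1,3], but is still conjectured for N ≥ 4 [5]. Two classification results are known.

* **Small fields.** The conjecture holds for q ≤ 5 and N ≥ 4. This is due to Drudge [3], Gavrilyuk and Mogilnykh [8], Gavrilyuk and Matkin [7], and Matkin [13]; see also [5]. The proofs start from a complete list of the classes in PG(3,q).
* **Very large dimension.** Ihringer [11] proved the conjecture for N ≥ N₀(q) using Ramsey theory. The resulting N₀(q) has tower-type growth. Filmus [4] gives an exposition, and the recent structure theory in [6] relies on the density Hales–Jewett theorem.

We show that from dimension nine on, the only possible obstruction is a classical type of point set. Let q = r² be odd. Call a point set *exceptional* in either of the following cases.

* It lies in AG(N,q), N ≥ 3, and meets every line in (q−r)/2 or (q+r)/2 points.
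* It lies in PG(N,q), N ≥ 3, and it or its complement meets every line in (q+1)/2 or (q+1)/2 + r points.

These sets go back to Tallini Scafati [16,17], and the projective ones are the subject of the closing problem of [7]. No example is known. The lines with the larger intersection number would form a nontrivial Cameron–Liebler line class of PG(N,q). Our main theorem is a converse.

**Theorem A.** *Let N ≥ 9. If PG(N,q) has a nontrivial Cameron–Liebler line class, then q is an odd square, and PG(N−6,q) or AG(N−6,q) contains an exceptional set.*

**Theorem B.** *There is an absolute constant C such that PG(N,q) and AG(N,q) contain no exceptional set when N ≥ C(log q)⁶.*

**Corollary C.** *Let min(k,n−k) ≥ 2. Every Boolean degree one function on J_q(n,k) is trivial in each of the following cases:*

1. *q is not an odd square and max(k,n−k) ≥ 8;*
2. *q is arbitrary and max(k,n−k) ≥ C′(log q)⁶, where C′ is an absolute constant.*

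For k = 2 the corollary is immediate from the theorems. The general case follows by duality and a result of Filmus and Ihringer ([5], see also [4]): if a,b ≥ 2 and all Boolean degree one functions on J_q(a+b,a) are trivial, then the same holds on J_q(a′+b′,a′) for all a′ ≥ a and b′ ≥ b.

We do not settle the whole conjecture. For q ≥ 7, the dimensions 4 ≤ N ≤ 8 remain open, as does the range below C′(log q)⁶ for odd squares.

The proof of Theorem A starts from a quadratic identity, a relative of the sum-of-squares identity for patterns used in [7,8]. It implies that when f is expanded in the functions $x_H$, at most one coefficient is large (Section 2). This forces w to take only two values on almost all points (Section 4).

**Conventions.** Write q = pᵉ with p prime, and [j] = (qʲ−1)/(q−1). A *j-space* has vector dimension j. We use Kantor's theorem [12]: if i ≤ j ≤ n−i, a real function on the i-spaces of $\mathbb F_q^n$ is determined by its sums over the j-spaces. A function on the points of an affine space of dimension at least two is likewise determined by its line sums, as in any nontrivial 2-design. By the known results for small fields, we assume **q ≥ 7** throughout.

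## 2. At most one coefficient is large

Let W be a vector space of dimension m+2, where m ≥ 4. For a real function y on its points and a set T of points, write
$$y(T)=\sum_{P\in T}y(P),\qquad y_2(T)=\sum_{P\in T}y(P)^2 .$$
Call y *m-Boolean* if y(T) ∈ {0,1} for every m-space T. Then $\bar y=1/[m]-y$ is also m-Boolean, and $\bar y(T)=1-y(T)$ on m-spaces. Put
$$\eta=\frac1{[m-1]},\qquad \gamma=[m]\eta=q+\eta,\qquad \beta=\gamma-1,\qquad \Gamma=[m+1]\eta=q^2+(q+1)\eta .$$
Note that Γ−1 = (q+1)β. In this section y is always m-Boolean.

**Lemma 1.** *For every t-space T with t ≥ 2,*
$$y(T)^2-y_2(T)=[t-1]\,\eta\,\bigl(y(T)-y_2(T)\bigr).\tag{1}$$

*Proof.* Let Δ(T) be the left side minus the right side. Two distinct points of T lie on one line, and each point of T lies on [t−1] lines of T. Hence $\Delta(T)=\sum_{\ell\subseteq T}\Delta(\ell)$, the sum being over lines. For t = m we have Δ(T) = y(T)² − y(T) = 0. By Kantor's theorem Δ vanishes on all lines, and hence on every T. ∎

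For a line ℓ and a hyperplane A, identity (1) reads
$$y(\ell)\bigl(y(\ell)-\eta\bigr)=(1-\eta)\,y_2(\ell),\tag{2}$$
$$y(A)\bigl(\gamma-y(A)\bigr)=\beta\,y_2(A).\tag{3}$$
For T = W it reads y(W)(Γ−y(W)) = (Γ−1)y₂(W). Therefore
$$y_2(W)\le\frac{\Gamma^2}{4(\Gamma-1)}\le\frac{q^2+2}{4}.\tag{4}$$

For a point P, identify the points of W/P with the lines ℓ through P, and define
$$y^P(\ell)=y(\ell)-(1-\eta)\,y(P).$$
An m-space T through P contains 1/η lines through P, so $y^P(T/P)=y(T)$. Thus $y^P$ is (m−1)-Boolean on W/P.

**Lemma 2.** *Let b = y(P).*

*(i) If 2(1−η)b − η ≥ τ > 0, then every value of $y^P$ is positive or less than −τ.*

*(ii) If y(T) is the same for all m-spaces T through P, then y(Q)² ≤ η/4 for every point Q ≠ P.*

*Proof.* (i) Put $x=y^P(\ell)$. Substitute y(ℓ) = x + (1−η)b into (2) and use y₂(ℓ) ≥ b². This gives
$$x\bigl(x+2(1-\eta)b-\eta\bigr)\ge\eta(1-\eta)\,b(1+b)>0 .$$

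(ii) By Kantor's theorem, $y^P$ is identically 0 or identically η. For each line ℓ through P, equation (2) then gives y₂(ℓ) − b² = η(±b − b²) ≤ η/4. ∎

**Lemma 3.** *Let τ > 0 satisfy τ² ≥ (q+1)η/2. Suppose that every value of y is positive or less than −τ. Then either y(T) = 1 for all m-spaces T, or there is a point P such that y(T) = 0 exactly for the m-spaces through P. In the second case y(P) = 1/[m] − 1.*

*Proof.* If all values are positive, the first case holds. Otherwise choose P with y(P) = −u < −τ. By (4), the number of points of negative weight is at most
$$\frac{y_2(W)}{\tau^2}\le\frac{(q^2+2)[m-1]}{2(q+1)}<[m].$$

Fix any line ℓ through P and put b = y(ℓ). There are [m] planes through ℓ, so for one of them, say π, the function y is positive on π∖ℓ. Put s = y(π∖ℓ) and s₂ = y₂(π∖ℓ). Then 0 ≤ s₂ ≤ s².

Let ℓ′ ≠ ℓ be a line of π through P, and put σ = y(ℓ′∖{P}). By positivity, y₂(ℓ′) ≤ u² + σ². So (2) gives
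$$(\sigma-u)(\sigma-u-\eta)\le(1-\eta)u^2+\sigma^2 .$$
Hence σ ≥ ηu(1+u)/(2u+η) ≥ η/2, because 2u² ≥ η. Summing over the q choices of ℓ′ yields
$$s\ge q\eta/2.\tag{5}$$

Subtracting (1) for ℓ from (1) for π gives
$$2sb+s^2-s_2=(q+1)\eta(s-s_2)+q\eta\bigl(b-y_2(\ell)\bigr).$$
Since 0 ≤ s₂ ≤ s² and y₂(ℓ) ≥ u² > (q+1)η/2, we obtain
$$\bigl(s-q\eta/2\bigr)\bigl(2b-(q+1)\eta\bigr)<0 .$$
By (5), it follows that b < (q+1)η/2.

On the other hand, (2) gives b(b−η) ≥ (1−η)u². The convex function x(x−η) is smaller than (1−η)u² both at x = η−(1−η)u and at x = (q+1)η/2. Therefore b < η−(1−η)u, which says that $y^P(\ell)<\eta$.

This holds for every line ℓ through P. Consequently every m-space T through P has y(T) < 1, and so y(T) = 0. By Lemma 2(ii), every other point Q has y(Q)² ≤ η/4 < τ², so y(Q) > 0. Thus y(T) = 1 whenever P ∉ T. Finally, Kantor's theorem gives $y=1/[m]-1_{\{P\}}$. ∎

**Proposition 4.** *Let m ≥ 8 and $\rho=q^{4-m}/7$. If y(P)² ≥ ρ, then y(T) is the same for all m-spaces T through P.*

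*Proof.* Passing to $\bar y$ if necessary, assume y(P) ≥ √ρ. Put $\tau=(q^{4-m}/2)^{1/2}$. We have $\eta\le q^{2-m}<\tau/1000$ and 2√ρ > 1.06τ, so 2(1−η)√ρ − η > τ. Also τ² ≥ (q+1)/(2[m−2]).

By Lemma 2(i), we may therefore apply Lemma 3 to $y^P$, with m−1 in place of m. It gives two alternatives:

* (a) y(T) = 1 for all m-spaces T through P;
* (b) there is a line ℓ₁ through P with $y^P(\ell_1)=\eta-1$, and y(T) = 0 for all m-spaces T ⊇ ℓ₁.

Suppose that (b) holds. Then y(ℓ₁∖{P}) = η − 1 − ηy(P) < η − 1. So some Q ∈ ℓ₁ has y(Q) < −(1−η)/q < −√ρ. The same two alternatives now apply to $\bar y$ and Q.

In case (a), Lemma 2(ii), applied to y and Q, gives y(P)² ≤ η/4 < ρ, a contradiction. In case (b), there is a line ℓ₂ with y(T) = 1 for all m-spaces T ⊇ ℓ₂. An m-space containing both ℓ₁ and ℓ₂ gives a contradiction. ∎

## 3. Sets with two intersection numbers

The next lemma is essentially due to Tallini Scafati [16,17]. We include a proof.

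**Lemma 5.** *Let B be a nonempty proper subset of PG(N,q) or AG(N,q), where N ≥ 3. Suppose that every line meets B in i or i+d points, where d divides q.*

*(a) If d = 1, then B or its complement is a single point.*

*(b) If 1 < d < q, then q = d² is odd and B is exceptional.*

*Proof.* (a) Let L be the number of lines through a point. Counting from a point outside B and from a point of B gives Li ≤ |B| ≤ Li+1.

If |B| = Li+1, then every line meeting B contains i+1 points of B, and every point outside B lies on exactly one such line. So for each Q ∉ B, the set B lies on a line through Q. This forces |B| = 1. The case |B| = Li is symmetric, with the complement in place of B.

(b) By restricting to a subspace that meets both B and its complement, we may assume N = 3. Both intersection numbers occur, since $1_B$ is not constant. Put σ = 2i+d, and let λ be the number of lines in a plane.

Suppose that a plane π contains $k_\pi$ points of B. Summing (|B∩ℓ|−i)(|B∩ℓ|−i−d) = 0 over its lines gives
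$$k_\pi^2-\bigl((q+1)\sigma-q\bigr)k_\pi+\lambda\, i(i+d)=0 .$$
For each line ℓ we also have $\sum_{\pi\supset\ell}k_\pi=|B|+q|B\cap\ell|$. Hence $k_\pi$ takes exactly two values, and their difference K divides qd. Counting along the lines of π through one point gives $k_\pi\equiv i\pmod d$, so d divides K. The discriminant of the quadratic is
$$K^2=\bigl((q+1)\sigma-q\bigr)^2-\lambda(\sigma^2-d^2).$$

*Affine case.* Here λ = q²+q, and
$$K^2=(q+1)\bigl((\sigma-q)^2+qd^2\bigr)-q^3\equiv1\pmod{q+1}.$$
The order of p modulo q+1 is 2e, and K is a power of p with 1 < K < q². So K = q, and (σ−q)² = q(q−d²).

If d² < q, the right side is the product of the coprime integers qd² and q/d²−1. Then q/d² and q/d²−1 would both be positive squares, which is impossible. Thus d² = q and σ = q. Counting along a parallel class gives $k_\pi\equiv0\pmod d$. So d divides i = d(d−1)/2, and d is odd.

*Projective case.* Here λ = q²+q+1, and
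$$K^2=q(\sigma-q-1)^2+\lambda(d^2-q).\tag{6}$$
Let B′ be the set of planes with the larger value of $k_\pi$, viewed as a point set in the dual space. Its two line intersection numbers differ by d′ = qd/K, a divisor of q. Since
$$\sum_{\pi\ni P}k_\pi=(q+1)|B|+q^2\,1_B(P),$$
its two plane intersection numbers differ by K′ = q²/K.

If d′ = 1, part (a) gives K′ = 1, so K = q², which does not divide qd. If d′ = q, then B′ or its complement meets every line in 1 or q+1 points, and so is a plane of the dual space. Then K′ = q² and K = 1, which is not divisible by d. Hence 1 < d′ < q, that is, d < K < qd.

If d² < q, comparing powers of p in (6) gives K = d. If d² > q, then (6) gives K² > q²d²/2, so K = qd. Both are excluded, so d² = q. The same argument applied to B′ gives d′ = √q, whence K = q. Now (6) gives σ = q+1±d. Since σ ≡ d (mod 2), q is odd. ∎

## 4. Proof of Theorem A

Let f be the indicator of a Cameron–Liebler line class in PG(N,q), N ≥ 9, with point weights w. Put m = N−1, and keep the notation of Section 2. In particular $\rho=q^{5-N}/7$.

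**Step 1: dual weights.** For a hyperplane H we have $x_H(\ell)=(|\ell\cap H|-1)/q$, so $x_H$ has degree one. The functions $x_H$ are linearly independent by Kantor's theorem, and there are as many hyperplanes as points. Hence
$$f=\sum_H y(H)\,x_H$$
for a unique y. The hyperplanes are the points of the dual space W, of dimension m+2. The hyperplanes through a line form an m-space of W, and every m-space arises in this way. So y is m-Boolean.

If y(H)² < ρ for all H, put Ω = PG(N,q). Otherwise, Proposition 4 gives a hyperplane H₀ on whose lines f is constant. Replacing f by 1−f if necessary, assume this constant is 0. Then w vanishes on H₀, and Lemma 2(ii) gives y(H)² ≤ η/4 < ρ for all H ≠ H₀. In this case let Ω be the affine space PG(N,q)∖H₀.

In both cases:

* y(H)² < ρ for every hyperplane H that meets Ω;
* for each line ℓ of Ω, the value f(ℓ) is the sum of w over the points of ℓ in Ω.

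Define $a(P)=\sum_{H\ni P}y(H)$. The formula for $x_H$ and the uniqueness of w give
$$a(P)=q\,w(P)+\frac{y(W)}{q+1}.$$
The number of lines of the class through a point P in a plane π is qw(P) + w(π). So **any two values of a differ by an integer**. Finally, (3) gives
$$g(P):=a(P)\bigl(\gamma-a(P)\bigr)=\beta\sum_{H\ni P}y(H)^2 .\tag{7}$$
In particular 0 ≤ a(P) ≤ γ.

**Step 2: almost all points have one of two weights.** Let P be uniformly random in Ω, and put M = 𝔼g(P). Each event P ∈ H has probability at most 1/q. The covariance of two distinct such events is at most zero. In the projective case this follows from [N−1][N+1] ≤ [N]², and in the affine case the events are independent or disjoint. So (7) and (4) give
$$\operatorname{Var}g\le\beta\rho M,\qquad M\le\frac{\beta\,y_2(W)}q\le\frac{\Gamma^2}{4q(q+1)} .\tag{8}$$
Consequently
$$\gamma^2-4M\ \ge\ q-1+\frac1{q+1}-\frac{\eta^2}q\ \ge\ \beta .$$
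Define R > 0 by 4R² = γ² − 4M. Then 4R² ≥ β > 6 and M ≤ q²/4. With $\alpha_\pm=\gamma/2\pm R$ we have
$$|g-M|=|a-\alpha_+|\,|a-\alpha_-| .\tag{9}$$

Call P ∈ Ω *good* if a(P) is at distance less than 1/2 from α₊ or α₋, and *bad* otherwise. By integrality, a takes at most two values on the good points, at most one near each of α₊ and α₋.

At a bad point, both factors in (9) are at least 1/2 and their sum is at least 2R. So |g−M| ≥ R − 1/4 there. By Chebyshev's inequality, the proportion δ of bad points satisfies
$$\delta\le\frac{4R^2\rho M}{(R-1/4)^2}\le7\rho M\le\frac{q^{7-N}}4\le\frac1{4q^2}.\tag{10}$$

**Step 3: sampling.** Suppose that 1 ≤ j ≤ N and δqʲ ≤ 1/4. Fix P ∈ Ω, and let S be a random subspace of Ω through P, of projective or affine dimension j. The expected number of bad points in S∖{P} is at most δ|S| ≤ (7/6)δqʲ < 1/3. Hence:

**(S1)** With probability greater than 2/3, every point of S∖{P} is good.

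If two good values occur, choose P in the smaller of the two classes of good points. The probability that S lies entirely in this class is at most 1/2. Hence:

**(S2)** If two good values occur, then some subspace of dimension j consists of good points and contains both values.

**Step 4: a congruence.** Let a₁ be a good value. If it is the only one, put D = q. If there is a second good value a₂, put D = |a₂−a₁|. In that case D is an integer, and D > 2R−1 > 1.

We claim that D divides q. When there are two good values, (10) and (S2) give a plane of good points on which w is not constant. Then f takes both values on the lines of that plane. The sums of a over two of its lines therefore differ by q, and this difference is a multiple of D.

The sums of a over the lines of Ω are all congruent modulo q, hence modulo D. By (S1) with j = 1, some line consists of good points, and every point lies on a line whose other points are good. Comparing these lines gives
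$$a(P)\equiv a_1\pmod D\qquad\text{for all }P\in\Omega .\tag{11}$$

**Step 5: the case D = q.** Since 0 ≤ a ≤ γ < 2q, congruence (11) shows that on Ω the function w is a constant plus the indicator of a set B. The line intersection numbers of B differ by at most one. By Lemma 5(a), B or its complement has at most one point.

So on the lines of Ω, the function f is one of $0$, $1$, $x_P$, $1-x_P$, with P ∈ Ω. In the affine case f also vanishes on the lines of H₀, so it is one of $0$, $1-x_{H_0}$, $x_P$, $1-x_{H_0}-x_P$. In both cases f is trivial.

**Step 6: the case 2 ≤ D < q.** By (11), the value of a at a bad point is at distance at least D from one of a₁, a₂, and at least 2D from the other. Using (9) and D+1 > 2R, at every bad point we get
$$|g-M|\ge\left(D-\tfrac12\right)\left(2D-\tfrac12\right)\ge\tfrac7{12}(D+1)^2\ge\tfrac7{12}\beta .$$
Chebyshev's inequality and (8) now improve (10) to
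$$\delta\le\frac{3\rho M}{\beta}\le\frac{3\,q^{7-N}}{28(q-1)}\le\frac{q^{6-N}}8 .$$

By (S2), there is a subspace S of Ω of dimension N−6 ≥ 3 on which w takes exactly two values. They differ by 1/d, where d = q/D is a divisor of q with 1 < d < q. Let B be the set of points of S with the larger weight. Since f is Boolean, B has two line intersection numbers in S, and they differ by d. By Lemma 5(b), q is an odd square and B is exceptional. ∎

## 5. Proof of Theorem B

An exceptional set has discrepancy of square-root size on every affine subspace. We show that it also has a large Gowers U³ norm, and that the two properties are incompatible in large dimension. Step 3 follows the opening of the proof of the U³ inverse theorem [9,14]. The use of Fourier self-duality and isotropic subspaces is also familiar from stabilizer testing [10].

We use the Balog–Szemerédi–Gowers theorem and the Plünnecke–Ruzsa inequalities in their standard forms with polynomial bounds [18]. We also use the following result.

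**Sanders' theorem** [15, Theorem 1.1]. *Let E be a finite nonempty subset of an abelian group with |E+E| ≤ K|E|. Then 2E−2E contains a coset progression, that is, a subgroup plus a generalized arithmetic progression, of dimension O(log⁶ 2K) and size at least exp(−O(log⁷ 2K))|E|.*

Let B be an exceptional set in dimension N, with q = r². Every affine line meets both B and its complement. For each fixed q, the Hales–Jewett theorem therefore bounds N. So we may assume that q is larger than any given absolute constant. All implied constants below are absolute.

**Step 1: a function with small subspace sums.** Let ε be 1 on B and −1 elsewhere.

In the affine case, ε(ℓ)² = q for every line ℓ. For an affine subspace A, the quantity ε(A)² − |A| is the sum of the same quantity over the lines of A, so it vanishes. Put u = ε/2.

In the projective case, we may assume by complementing that the line sums of ε are 0 and 2r. Put v = rε − 1. Then v² + 2v = q−1 at every point. So for each t-space T,
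$$v(T)^2-\sum_{P\in T}v(P)^2=(1+v(T))^2-q^t .$$
The right side vanishes on lines, and the left side is additive over the lines of T. Hence v(T) = −1 ± rᵗ. Let u be the restriction of v/(2r) to the complement of a hyperplane. An affine subspace of dimension j is a (j+1)-space with a j-space removed, so the sum of u over it is $(\pm r^j\pm r^{j-1})/2$.

In both cases we obtain a real function u on $G=\mathbb F_q^N$ such that every affine subspace A, including a single point, satisfies
$$\tfrac12\left(1-\tfrac1r\right)|A|^{1/2}\le|u(A)|\le\tfrac12\left(1+\tfrac1r\right)|A|^{1/2}\le|A|^{1/2}.\tag{12}$$

**Step 2: the U³ norm is large.** Let x and h be independent and uniform in G. The case h = 0 contributes at most $q^{4-N}\le q$ to the following expectation, so (12) gives
$$\mathbb E\Bigl(\sum_{t\in\mathbb F_q}u(x+th)\Bigr)^4\le(1+o(1))\frac{q^2}{16}\qquad(q\to\infty).$$

Expand the left side as a sum over (t₁,t₂,t₃,t₄). The 3q(q−1) terms consisting of two distinct pairs contribute (3+o(1))q²/16. The terms with all $t_i$ equal are nonnegative.

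In every remaining term some $t_i$ occurs exactly once. Such a term has absolute value at most $\|u\|_{U^3}$, by the generalized von Neumann inequality [18, Chapter 11]. This inequality says that
$$\Bigl|\mathbb E\prod_{i=1}^4u_i(x+s_ih)\Bigr|\le\|u_1\|_{U^3}$$
for distinct $s_i\in\mathbb F_q$ and functions with $|u_i|\le1$; it follows from three applications of Cauchy–Schwarz. There are at most q⁴ remaining terms, so for large q,
$$\|u\|_{U^3}\ge q^{-3}.$$

**Step 3: a large subgroup.** Fix a nontrivial additive character ψ of $\mathbb F_q$. For z = (h,ξ) ∈ G×G, put
$$\nu(z)=\bigl|\mathbb E_x\,u(x)u(x+h)\,\psi(\xi\cdot x)\bigr|^2\in[0,1].$$
Parseval's identity gives
$$\sum_z\nu(z)\le|G|,\qquad \sum_z\nu(z)^2=|G|\,\|u\|_{U^3}^8\ge q^{-24}|G| .$$

Let $c(h,h')=\mathbb E_x\,u(x)u(x+h)u(x+h')u(x+h+h')$. Then $\nu(h,\xi)=\mathbb E_{h'}\,c(h,h')\psi(\xi\cdot h')$. Fourier inversion and the symmetry of c give
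$$\nu(h,\xi)=\frac1{|G|}\sum_{h',\xi'}\nu(h',\xi')\,\psi(\xi\cdot h'-\xi'\cdot h).\tag{13}$$
By (13) and Cauchy–Schwarz,
$$\sum_{z,z'}\nu(z)\nu(z')\nu(z+z')=|G|\sum_z\nu(z)^3\ge q^{-48}|G|^2 .$$

Let $E_0=\{z:\nu(z)\ge q^{-48}/6\}$, so that $|E_0|\le6q^{48}|G|$. The terms in which one of z, z′, z+z′ lies outside E₀ contribute at most $q^{-48}|G|^2/2$. So at least $q^{-48}|G|^2/2$ pairs of elements of E₀ have their sum in E₀. The Balog–Szemerédi–Gowers theorem gives E ⊆ E₀ with
$$|E|\ge q^{-O(1)}|G|,\qquad|E+E|\le q^{O(1)}|E| .$$

Apply Sanders' theorem. In a group of exponent p, a progression of dimension j has at most pʲ elements. So 2E−2E contains a subgroup Λ with
$$|\Lambda|\ge q^{\,N-O(\log^6q)}.\tag{14}$$

By Plünnecke–Ruzsa, $|E+\Lambda|\le|3E-2E|\le q^{O(1)}|E|$. Hence E has density at least $q^{-O(1)}$ in some coset of Λ. The average of ν on that coset is then at least $q^{-\kappa}$, for an absolute positive integer κ.

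By (13), ν is a nonnegative combination of characters. Its average over a subgroup is therefore at least its average over any coset of that subgroup. A coset of Λ is a union of cosets of any subgroup of Λ, so
$$\sum_{z\in\Lambda'}\nu(z)\ge q^{-\kappa}|\Lambda'|\qquad\text{for every subgroup }\Lambda'\le\Lambda .\tag{15}$$

**Step 4: an isotropic subgroup.** Suppose that N ≥ C(log q)⁶, with C sufficiently large. Define the bilinear form ⟨(h,ξ),(h′,ξ′)⟩ = ξ·h′. We construct an $\mathbb F_p$-subspace Λ′ ≤ Λ of dimension (κ+2)e on which this form vanishes identically.

Assume that a subspace $\Lambda_j$ of dimension j < (κ+2)e with this property has been found. The conditions ⟨z,z′⟩ = ⟨z′,z⟩ = 0 for all $z'\in\Lambda_j$ impose at most 2ej linear equations over $\mathbb F_p$ on z ∈ Λ. Take a complement of $\Lambda_j$ in their solution space. By (14) and e ≤ log₂q, this complement has dimension greater than 2e.

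The condition ⟨z,z⟩ = 0 consists of e homogeneous quadratic equations over $\mathbb F_p$. By Chevalley–Warning, it has a nonzero solution z in the complement. Adjoining z gives $\Lambda_{j+1}$.

This constructs Λ′, with $|\Lambda'|=q^{\kappa+2}$. Let X and Ξ be the $\mathbb F_q$-spans of the first and second coordinates of its elements. Then ξ·h = 0 for all h ∈ X and ξ ∈ Ξ. By (15),
$$\sum_{z\in X\times\Xi}\nu(z)\ge q^2.\tag{16}$$

**Step 5: the contradiction.** For a coset Y of $\Xi^\perp$ in G and a character χ of X, put
$$\mu(Y,\chi)=\frac1{|G|}\sum_{x\in Y}\bigl|\mathbb E_{k\in X}\,u(x+k)\chi(k)\bigr|^2 .$$
By Parseval, the total mass of μ is 𝔼u² ≤ 1.

A nontrivial χ is constant on each of the q cosets of some $\mathbb F_q$-hyperplane of X. So (12) bounds each squared average by q/|X|, and this bound also holds for trivial χ. Since |Y| = |G|/|Ξ|, we get
$$0\le\mu\le\frac q{|X||\Xi|}.$$

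For h ∈ X and ξ ∈ Ξ, orthogonality of characters gives
$$\sum_{Y,\chi}\mu(Y,\chi)\,\psi(\xi\cdot Y)\,\overline{\chi(h)}
=\mathbb E_x\,\psi(\xi\cdot x)\,\mathbb E_{k\in X}\,u(x+k)u(x+k+h).$$
Because ξ·k = 0 for all k ∈ X, the right side equals $\mathbb E_x\,u(x)u(x+h)\psi(\xi\cdot x)$. Parseval's identity on $(G/\Xi^\perp)\times\widehat X$ now yields
$$\sum_{z\in X\times\Xi}\nu(z)=|X||\Xi|\sum_{Y,\chi}\mu(Y,\chi)^2\le q .$$
This contradicts (16). ∎
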